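\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\NN{\mathbb{Z}_{\ge0}}
\newcommand\FF{\mathbb{F}}
\newcommand\LL{\mathcal{L}}
\newcommand\vz{\bm{0}}
\newcommand\vo{\bm{1}}
\newcommand\va{\bm{a}}
\newcommand\vb{\bm{b}}
\newcommand\vla{\bm{\lambda}}
\newcommand\wt{\operatorname{wt}}
\newcommand\inv{\operatorname{inv}}
\newcommand\Imm{\operatorname{Imm}}

\title{Total positivity for positive and negative moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{orthogonal polynomials, combinatorial reciprocity, lattice paths,
Hankel determinants, total positivity}
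\subjclass[2020]{Primary: 05A15; Secondary: 05A19, 05E05, 15B48}

\begin{document}

\begin{abstract}
  The number of bounded lattice paths of length \( n \) can be extended to
  negative \( n \) by its linear recurrence. The Hankel minors of the original
  sequence count nonintersecting paths, and recent reciprocity theorems explain
  Hankel minors of the negative part. We treat all minors of the doubly infinite
  Hankel matrix, including those in which the two parts are mixed. To do this we
  prove a Lindstr\"om--Gessel--Viennot lemma that allows paths of negative
  length. It shows that, for every planar network, each such minor is a
  polynomial with nonnegative coefficients divided by an explicit power of the
  determinant of the transfer matrix. For an arbitrary matrix the numerator is a
  positive polynomial in Temperley--Lieb immanants. We apply this to the bounded
  moments of orthogonal polynomials, to Dyck and rational Dyck paths, and to the
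  moments of Laurent biorthogonal polynomials.
\end{abstract}

\maketitle

\section{Introduction}

Let \( A \) be an invertible matrix with rows and columns indexed by
\( 0,\dots,k \), and put
\[
  \mu_n(A)=(A^n)_{0,0},\qquad n\in\ZZ.
\]
For \( n\ge0 \) this is a generating function for walks of length \( n \). The
linear recurrence given by the Cayley--Hamilton theorem holds for all
\( n\in\ZZ \), so \( \mu_{-n}(A) \) is what one gets by running the recurrence
backwards. A combinatorial meaning for these new terms is an instance of
\emph{combinatorial reciprocity} in the sense of Stanley \cite{Stanley}.

The basic example comes from the monic orthogonal polynomials with recurrence
\[
  P_{n+1}(x)=(x-b_n)P_n(x)-\lambda_nP_{n-1}(x).
\]
Let \( A^{\le k}(\vb,\vla) \) be the tridiagonal matrix with diagonal
\( b_0,\dots,b_k \), subdiagonal \( \lambda_1,\dots,\lambda_k \), and
superdiagonal \( 1,\dots,1 \), and write
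\( \mu_n^{\le k}(\vb,\vla)=\mu_n(A^{\le k}(\vb,\vla)) \). For \( n\ge0 \) these
are the \emph{bounded moments}, which count weighted Motzkin paths of height at
most \( k \). For \( n<0 \) they are the \emph{negative moments} of Jang, Kim,
Kim, Song, and Song \cite{JKKSS}. The choice \( \vb=\vz \) gives Dyck paths.

\medskip

Hankel determinants are understood on each side of zero separately. On the
positive side, Viennot's interpretation by nonintersecting paths gives the
following theorem.

\begin{thm}\label{thm:Viennot}\cite{Viennot,PSZ}
  Every minor of \( (\mu_{2i+2j}^{\le k}(\vz,\vla))_{i,j\ge0} \) is a polynomial
  in the \( \lambda_i \) with nonnegative coefficients.
\end{thm}

This property is called \emph{coefficientwise Hankel total positivity}.
P\'etr\'eolle, Sokal, and Zhu \cite{PSZ} proved it for Schr\"oder paths, for
branched continued fractions, and for every totally positive production matrix.

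On the negative side, Cigler and Krattenthaler \cite{CK} found that
\( \mu_{-2n}^{\le 2k-1}(\vz,\vo) \) counts bounded alternating sequences and that
the contiguous Hankel minors of these numbers count alternating tableaux. They
also proved a reciprocity between contiguous minors on the two sides, which was
extended to all \( \vb \) and \( \vla \) in \cite[Theorem~6.1]{JKKSS}. Hopkins and
Zaimi \cite{HZ} proved a reciprocity theorem for nonintersecting paths in
arbitrary planar networks, in which all paths have the same negative length.

\medskip

The two sides are parts of a single matrix \( (\mu_{i+j}(A))_{i,j\in\ZZ} \). In
this paper we ask whether the combinatorial theory extends to this whole matrix.
The difficulty lies in the minors containing both positive and negative moments.
Their entries count different objects, such as Dyck paths and alternating
sequences, and the usual Cauchy--Binet expansion has alternating signs.

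For nonempty finite sets \( I,J\subset\ZZ \) of the same size, define
\begin{equation}\label{eq:Delta}
  \Delta_{I,J}(A)=(\det A)^{d}\det\bigl(\mu_{i+j}(A)\bigr)_{i\in I,\,j\in J},
  \qquad d=\max(0,-\min I-\min J).
\end{equation}
The exponent \( d \) is the one needed to clear the denominator of the single
most negative entry. Our first result is the following; networks are defined in
Section~\ref{sec:pre}.

\begin{thm}\label{thm:network}
  Let \( A \) be the transfer matrix of a planar network, with
  \( \det A\ne0 \). Then every \( \Delta_{I,J}(A) \) is a polynomial in the edge
  weights with nonnegative integer coefficients.
\end{thm}

This follows from Theorem~\ref{thm:LGV2}, a Lindstr\"om--Gessel--Viennot lemma in
which sinks may come before sources. It interprets each minor as a generating
function for certain \emph{pairs} of path families, and it does not require the
network to be periodic. The same lemma gives a statement about all matrices.

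\begin{thm}\label{thm:general}
  For fixed \( k,I,J \), the function \( \Delta_{I,J}(A) \) of an invertible
  matrix \( A \) is a polynomial with nonnegative integer coefficients in the
  Temperley--Lieb immanants of \( A \).
\end{thm}

The minors of \( A \) are among its Temperley--Lieb immanants. They suffice on
the positive side, but not in general (Proposition~\ref{prop:sharp}). For
Hessenberg matrices they do suffice, and we give an explicit formula in
Theorem~\ref{thm:Hess}. For orthogonal polynomials this yields the following
result, where \( D_{r,s} \) is the principal minor of \( A^{\le k}(\vb,\vla) \) on
the rows \( r,\dots,s \). Up to sign, \( D_{r,s} \) is the constant term of an
associated orthogonal polynomial.

\begin{thm}\label{thm:OP}
  Every \( \Delta_{I,J}(A^{\le k}(\vb,\vla)) \) is a polynomial with nonnegative
  integer coefficients in \( \lambda_1,\dots,\lambda_k \) and the
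  \( D_{r,s} \), \( 0\le r\le s\le k \).
\end{thm}

In the classical examples \( \det A \) is a monomial, and the statements become
simpler.

\begin{cor}\label{cor:intro}
  Every minor of each of the following matrices is a Laurent polynomial in the
  recurrence coefficients with nonnegative integer coefficients:
  \begin{enumerate}
  \item the matrix \( (\mu_{2i+2j}^{\le 2k-1}(\vz,\vla))_{i,j\in\ZZ} \) of bounded
    Dyck paths and alternating sequences;
  \item the matrix \( (\LL(x^{i+j}))_{i,j\in\ZZ} \) of moments of Laurent
    biorthogonal polynomials.
  \end{enumerate}
\end{cor}

For positive real weights, the nonnegativity of the minors in
Corollary~\ref{cor:intro} is classical and belongs to the strong Stieltjes moment
problem \cite{JTW}. The contiguous minors solve a \( Q \)-system, whose Laurent
positivity was proved by Di Francesco and Kedem \cite{DFK}. What is added here is
positivity of the coefficients, with a combinatorial model, for all minors and
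all networks. The recoloring of paths used in our proof goes back to Goulden
\cite{Goulden} and Fulmek and Kleber \cite{FK}, and its relation to
Temperley--Lieb immanants is due to Rhoades and Skandera \cite{RS1}. When all
sources precede all sinks, Theorem~\ref{thm:LGV2} is closely related to known
expressions of immanants as determinants with zero blocks \cite{CSB}.

\medskip

In Section~\ref{sec:LGV} we prove the lemma for paths of negative length. In
Section~\ref{sec:general} we deduce Theorems~\ref{thm:network} and
\ref{thm:general}, and in Section~\ref{sec:OP} we prove Theorem~\ref{thm:OP}.
Section~\ref{sec:paths} contains applications to bounded lattice paths. These
include Dyck paths with an even height bound, whose transfer matrix is singular,
and a Schur positivity theorem. Section~\ref{sec:LBP} deals with Laurent
biorthogonal polynomials.

\section{Preliminaries}\label{sec:pre}

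In this section we fix notation and collect the known facts that we need.

We work over a field \( \FF \) of characteristic zero, for example the field of
rational functions in the weights. The minor of a matrix \( X \) with row set
\( I \) and column set \( J \) is denoted by \( [X]_{I,J} \), and the empty minor
is \( 1 \). The complement of an index set \( I \) is denoted by \( I' \). For
subsets \( S,T \) of an ordered set, \( \inv(S,T) \) is the number of pairs
\( (s,t)\in S\times T \) with \( s>t \).

\begin{defn}
  A \emph{(planar) network} is a finite directed graph with edge weights in
  \( \FF \), drawn without crossings in a rectangle so that the
  \( x \)-coordinate strictly increases along every edge. It meets the boundary
  of the rectangle only in the following vertices, called \emph{terminals}:
  \begin{itemize}
  \item \( L=\{\ell_0,\dots,\ell_k\} \) on the left side and
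    \( R=\{r_0,\dots,r_k\} \) on the right side, both numbered upwards;
  \item any number of vertices on the bottom side, each of which is either a
    \emph{bottom source}, with no incoming edge, or a \emph{bottom sink}, with no
    outgoing edge.
  \end{itemize}
  Bottom sources and bottom sinks may be interleaved in any way. The
  \emph{sources} are, in increasing order, the bottom sources from right to left
  followed by \( \ell_0,\dots,\ell_k \). The \emph{sinks} are, in increasing
  order, the bottom sinks from left to right followed by \( r_0,\dots,r_k \).
\end{defn}

For a source \( u \) and a sink \( v \), let \( P_{u,v} \) be the total weight of
the paths from \( u \) to \( v \). The \emph{transfer matrix} of the network is
\( M=(P_{\ell_a,r_b})_{a,b=0}^k \). Every bidiagonal matrix is a transfer matrix,
and placing networks side by side multiplies their transfer matrices.

A \emph{family} from \( I \) to \( J \) is a set of vertex-disjoint paths whose
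starting points form \( I \) and whose end points form \( J \). Its weight is the
product of its edge weights. Replace each vertex by a short edge of weight
\( 1 \), attaching the incoming edges to its tail and the outgoing edges to its
head. This preserves planarity, the matrix \( P \), and the families. We may
therefore assume throughout that
\begin{equation}\label{eq:split}
  \parbox{0.8\textwidth}{each terminal has degree one, and each other vertex has
    a unique incoming edge or a unique outgoing edge.}
\end{equation}

\begin{lem}\label{lem:LGV}\cite{Lindstrom,GV}
  Let \( I \) be a set of sources and \( J \) a set of sinks of the same size. If
  \( I\subseteq L \) or \( J\subseteq R \), then \( [P]_{I,J} \) is the total weight
  of the families from \( I \) to \( J \).
\end{lem}

No signs occur here because, under either hypothesis, going counterclockwise
around the rectangle we meet \( I \) in decreasing order and then \( J \) in
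increasing order.

For a square matrix \( A \), let \( Y(A) \) be the matrix with entries
\( Y(A)_{c,n}=(A^n)_{c,0} \) for \( 0\le c\le k \) and \( n\ge0 \). The next lemma
is the production matrix argument of \cite{PSZ}.

\begin{lem}\label{lem:Y}
  For nonempty \( J \), the minor \( [Y(A)]_{K,J} \) is a (possibly empty) sum of
  products of \( \max J \) minors of \( A \). This expression depends only on
  \( k,K \), and \( J \).
\end{lem}
\begin{proof}
  If \( 0\notin J \), the Cauchy--Binet formula gives
  \( [Y(A)]_{K,J}=\sum_{S}[A]_{K,S}[Y(A)]_{S,J-1} \). If \( 0\in J \), the first
  column is a unit vector. The minor is then
  \( [Y(A)]_{K\setminus\{0\},J\setminus\{0\}} \) when \( 0\in K \), and zero
  otherwise. The claim follows by induction on \( |J|+\max J \).
\end{proof}

We now recall Temperley--Lieb immanants. Represent the rows of an
\( n\times n \) matrix \( X \) by \( n \) points on the left side of a rectangle and
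the columns by \( n \) points on the right side, both numbered upwards. Given a row
set \( I \) and a column set \( J \) of the same size, color their points red and
the remaining points blue. A noncrossing perfect matching \( \tau \) of the
\( 2n \) points is \emph{compatible} with \( (I,J) \) if each arc within one side
joins different colors and each arc between the two sides joins equal colors.

\begin{lem}\label{lem:RS}\cite[Section~4]{RS1}
  There are polynomials \( \Imm_\tau(X) \) in the entries of \( X \), indexed by
  the noncrossing perfect matchings, such that for all \( I,J \),
  \begin{equation}\label{eq:RS}
    [X]_{I,J}[X]_{I',J'}=\sum_{\tau\text{ compatible with }(I,J)}\Imm_\tau(X).
  \end{equation}
  They form a basis of the span of the products on the left-hand side.
\end{lem}

The last sentence implies that the coefficient matrix of the linear system
\eqref{eq:RS} has full column rank. Hence, for each matrix \( X \) over
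\( \FF \), the system determines the values \( \Imm_\tau(X) \).

By a \emph{Temperley--Lieb immanant of \( A \)} we mean \( \Imm_\tau(X) \) for a
matrix \( X=(A_{p_i,q_j})_{i,j=1}^n \) with \( p_1\le\dots\le p_n \) and
\( q_1\le\dots\le q_n \). If all points are red, only one matching is compatible.
Thus every minor of \( A \) is a Temperley--Lieb immanant of \( A \).

\section{Paths of negative length}\label{sec:LGV}

In this section we extend Lemma~\ref{lem:LGV} to paths of negative length. We fix
a network whose transfer matrix \( M \) is invertible.

\begin{defn}
  The \emph{extended path matrix} \( H \) has rows indexed by the sources and
  columns indexed by the sinks, with entries
  \[
    H_{u,v}=\sum_{a,b=0}^k P_{u,r_a}\,(M^{-1})_{a,b}\,P_{\ell_b,v}.
  \]
\end{defn}

Note that \( H_{u,v}=P_{u,v} \) if \( u\in L \) or \( v\in R \). The following
construction explains the other entries.

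Take networks \( N_1,\dots,N_d \) without bottom terminals, with invertible
transfer matrices \( A_1,\dots,A_d \). Place them in a row, and insert a
\emph{junction} at each end and between any two neighbors. Number the junctions
\( 0,\dots,d \) from left to right. Junction \( p \) consists of \( k+1 \)
horizontal wires, a bottom source \( s_p \) with an edge into the lowest wire, and,
further right, an edge from that wire to a bottom sink \( t_p \). All its edges
have weight \( 1 \). We call the resulting network the \emph{strip} of
\( N_1,\dots,N_d \). Its transfer matrix is \( A_1\cdots A_d \), and
\begin{equation}\label{eq:strip}
  H_{s_p,t_q}=
  \begin{cases}
    (A_{p+1}\cdots A_q)_{0,0} & \mbox{if \( p\le q \),}\\
    \bigl((A_{q+1}\cdots A_p)^{-1}\bigr)_{0,0} & \mbox{if \( p>q \).}
  \end{cases}
\end{equation}
So \( H_{s_p,t_q} \) counts the paths of length \( q-p \) when \( p\le q \), and it
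is the negative version of this count otherwise.

\medskip

A \emph{pair} \( \pi \) consists of a red family and a blue family, each going
from a set of sources to a set of sinks. The two families may meet. The weight
\( \wt(\pi) \) is the product of their weights. An edge or a terminal is
\emph{single} if exactly one of the families uses it, and it then has the color of
that family.

\begin{lem}\label{lem:trail}
  Let \( \pi \) be a pair. Orient its single red edges forwards and its single
  blue edges backwards.
  \begin{enumerate}
  \item The single edges form vertex-disjoint directed cycles and directed paths.
    These paths, which we call \emph{trails}, match up the single terminals. Each
    trail starts at a red source or a blue sink, and ends at a blue source or a
    red sink.
  \item Exchanging the colors along one trail produces a pair with the same weight
    and the same unoriented trails. The two ends of that trail change color, and
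    the other terminals are unaffected.
  \end{enumerate}
\end{lem}
\begin{proof}
  Let \( v \) be a nonterminal vertex. If only one family visits \( v \), then
  \( v \) has one incoming and one outgoing single edge, of the same color. If both
  families visit \( v \), they share an edge at \( v \) by \eqref{eq:split}. In that
  case \( v \) has either no single edge, or one red and one blue single edge that
  are both incoming or both outgoing. After the blue edges are reversed,
  \( v \) therefore has either no single edge or exactly one entering and one
  leaving. A terminal lies on a single edge exactly when it is single. This proves
  (1).

  For (2), the same case analysis shows that, after the exchange, each color still
  has at each nonterminal vertex either no edge or exactly one incoming and one
  outgoing edge. As the network is acyclic, each color forms a family. The
  multiset of edges has not changed, so neither have the weight and the
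  unoriented trails.
\end{proof}

\begin{defn}
  Let \( I \) be a set of sources and \( J \) a set of sinks, with \( |I|=|J| \). An
  \emph{\( (I,J) \)-pair} is a pair in which, for some \( K \) with
  \( J\cap R\subseteq K\subseteq R \),
  \begin{itemize}
  \item the red family goes from \( I \) to \( K \), and
  \item the blue family goes from \( L \) to \( J\cup(R\setminus K) \).
  \end{itemize}
  It is \emph{admissible} if no trail has both ends in \( R \).
\end{defn}

We can now state the main result of this section.

\begin{thm}\label{thm:LGV2}
  For any set \( I \) of sources and any set \( J \) of sinks of the same size,
  \[
    \det M\cdot[H]_{I,J}=\sum_{\pi}\wt(\pi),
  \]
  where the sum is over the admissible \( (I,J) \)-pairs.
\end{thm}
\begin{proof}
  Let \( U=(P_{\ell,v})_{\ell\in L,\,v\in J} \) and \( F=J\cap R \). We index the
  rows of \( M^{-1}U \) by \( R \). The Cauchy--Binet formula gives
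  \begin{equation}\label{eq:CB}
    [H]_{I,J}=\sum_{K\subseteq R,\ |K|=|I|}[P]_{I,K}\,[M^{-1}U]_{K,J}.
  \end{equation}
  Put \( K'=R\setminus K \), and let \( W_K \) be the square matrix formed by the
  columns of \( U \) followed by the columns of \( M \) indexed by \( K' \). The last
  columns of \( M^{-1}W_K \) are the unit vectors indexed by \( K' \), so
  \[
    \det W_K=(-1)^{\inv(K,K')}\det M\cdot[M^{-1}U]_{K,J}.
  \]
  If \( F\not\subseteq K \), then \( W_K \) has a repeated column. Otherwise,
  sorting its columns gives
  \( \det W_K=(-1)^{\inv(F,K')}[P]_{L,J\cup K'} \). Substituting in \eqref{eq:CB}
  and applying Lemma~\ref{lem:LGV} to both factors, we obtain
  \begin{equation}\label{eq:signed}
    \det M\cdot[H]_{I,J}=\sum_{\pi}(-1)^{\inv(K\setminus F,K')}\wt(\pi),
  \end{equation}
  where the sum is over all \( (I,J) \)-pairs.

  The single terminals in \( R \) are those of \( K\setminus F \), which are red,
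  and those of \( K' \), which are blue. Read their colors upwards to form a word.
  The exponent in \eqref{eq:signed} counts the occurrences of a blue letter
  somewhere before a red letter.

  Suppose that \( \pi \) is not admissible. Among the trails with both ends in
  \( R \), take the one with the lowest end, and exchange the colors along it. By
  Lemma~\ref{lem:trail}, one of its ends is red and the other is blue, and the
  result is another nonadmissible \( (I,J) \)-pair of the same weight. This map is
  an involution, because the unoriented trails are preserved. The trails are
  disjoint curves in the rectangle, so the single terminals of \( R \) lying between
  the two ends are matched among themselves. Their number \( e \) is therefore
  even. Exchanging two different letters of a two-letter word with \( e \) letters
  between them changes the exponent by \( \pm(e+1) \). Hence the nonadmissible
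  pairs cancel in \eqref{eq:signed}.

  It remains to show that the exponent is zero if \( \pi \) is admissible. Suppose
  that \( r_b \) is a single blue terminal and \( r_a \) is a single red terminal
  with \( b<a \). The trail starting at \( r_b \) ends at a blue source or a red
  sink. All red sinks are in \( R \), so it ends at some \( \ell\in L \). The trail
  ending at \( r_a \) starts at a single terminal \( z \) that is a red source or a
  blue sink. We have \( z\notin R \) by admissibility. We also have
  \( z\notin L \), because the blue family uses all of \( L \). Thus \( z \) is on
  the bottom side, and \( \ell,z,r_b,r_a \) occur in this order around the
  rectangle. The two trails must then meet, which is a contradiction.
\end{proof}

\section{A general positivity theorem}\label{sec:general}

In this section we prove Theorems~\ref{thm:network} and \ref{thm:general}. We
first record the path interpretation of Temperley--Lieb immanants, due to Rhoades
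and Skandera \cite{RS1}, in the form that we need.

\begin{lem}\label{lem:local}
  Let \( N \) be a network without bottom terminals, with transfer matrix
  \( A \). Prescribe the sets of sources and sinks of a red family and of a blue
  family, and a noncrossing matching of the single terminals that is compatible
  with their colors. Then the total weight of the pairs with these terminals whose
  trails induce this matching is a Temperley--Lieb immanant of \( A \). Which
  immanant it is depends only on the prescribed data.
\end{lem}
\begin{proof}
  Attach to each terminal as many new terminals as there are families using it,
  by edges of weight \( 1 \), and regard the old terminals as ordinary vertices. The
  transfer matrix \( X \) of the new network is obtained from \( A \) by deleting or
  doubling rows and columns. Where there are two new terminals, color the lower
  one red and the upper one blue. They are then joined by a trail with two edges.
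  So it suffices to consider the new network, in which all terminals are single.

  For a coloring \( (I,J) \) and a matching \( \tau \), let \( w_\tau(I,J) \) be the
  total weight of the pairs with this coloring whose trails induce \( \tau \). By
  Lemma~\ref{lem:trail}(1), it vanishes unless \( \tau \) is noncrossing and
  compatible with \( (I,J) \). Two colorings compatible with \( \tau \) differ on a
  union of arcs. By Lemma~\ref{lem:trail}(2), they give the same value
  \( w_\tau \). Lemma~\ref{lem:LGV} now shows that the \( w_\tau \) solve the system
  \eqref{eq:RS}. Hence \( w_\tau=\Imm_\tau(X) \).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:network} and \ref{thm:general}]
  Let \( N \) be a network with invertible transfer matrix \( A \); we may delete
  its bottom terminals. Adding a constant to \( I \) and subtracting it from
  \( J \) does not change \( \Delta_{I,J}(A) \), so we may assume that
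  \( \min J=0 \). If \( \min I\ge0 \), we use
  \[
    (\mu_{i+j}(A))_{i,j\ge0}=Y(A^T)^T\,Y(A).
  \]
  By the Cauchy--Binet formula and Lemma~\ref{lem:Y}, \( \Delta_{I,J}(A) \) is then
  a sum of products of minors of \( A \), and both theorems follow in this case.

  Now let \( \min I=-d<0 \). Let \( H \) be the extended path matrix of the strip of
  \( d \) copies of \( N \). Its rows are indexed by
  \( s_d,\dots,s_0,\ell_0,\dots,\ell_k \), its columns are indexed by
  \( t_0,\dots,t_d,r_0,\dots,r_k \), and its entries are
  \begin{align*}
    H_{s_p,t_q}&=\mu_{q-p}(A), & H_{s_p,r_b}&=(A^{d-p})_{0,b},\\
    H_{\ell_a,t_q}&=(A^q)_{a,0}, & H_{\ell_a,r_b}&=(A^d)_{a,b}.
  \end{align*}
  Write \( Y_+(A) \) for \( Y(A) \) without its column \( 0 \), and \( E \) for the
  identity matrix of size \( d+1 \). Then
  \begin{equation}\label{eq:factor}
    \bigl(\mu_{i+j}(A)\bigr)_{i\ge-d,\ j\ge0}
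    =\begin{pmatrix}E&0\\0&Y_+(A^T)^T\end{pmatrix}
    H
    \begin{pmatrix}E&0\\0&Y_+(A)\end{pmatrix}.
  \end{equation}
  By the Cauchy--Binet formula and Lemma~\ref{lem:Y}, \( \Delta_{I,J}(A) \) is a sum
  of terms
  \begin{equation}\label{eq:term}
    (\text{a product of minors of }A)\cdot(\det A)^d\,[H]_{S,T}.
  \end{equation}
  The transfer matrix of the strip is \( A^d \). Thus Lemma~\ref{lem:LGV} and
  Theorem~\ref{thm:LGV2} write each term as a sum of products of edge weights. This
  proves Theorem~\ref{thm:network}.

  To prove Theorem~\ref{thm:general}, we group the \( (S,T) \)-pairs by
  \emph{type}. A type specifies the red edges and the blue edges in all junctions,
  together with a compatible noncrossing matching of the single terminals of each
  copy of \( N \). The junction edges are required to form disjoint paths of each
  color, to use the terminals of the strip as an \( (S,T) \)-pair does, and to carry
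  equally many paths of each color into and out of each copy. The set of types
  depends only on \( k,d,S,T \).

  A type determines which terminals of the strip are joined by trails, so it
  determines admissibility. The pairs of a given type are obtained by choosing
  independently, in each copy of \( N \), a pair with the prescribed terminals and
  matching. By Lemma~\ref{lem:local}, their total weight is a product of \( d \)
  Temperley--Lieb immanants of \( A \). Theorem~\ref{thm:LGV2} and \eqref{eq:term}
  therefore express \( \Delta_{I,J}(A) \) as a sum of products of such immanants,
  and the expression does not depend on \( N \).

  Finally, every invertible matrix over \( \FF \) is a product of bidiagonal
  matrices, and hence is a transfer matrix. So the expression is valid for all
  invertible \( A \).
\end{proof}

The next proposition shows that, unlike on the positive side, minors alone are not
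enough.

\begin{prop}\label{prop:sharp}
  For a generic \( 3\times3 \) matrix \( A=(a_{ij}) \), the polynomial
  \( \Delta_{\{-1,0\},\{0,1\}}(A) \) is not a nonnegative linear combination of
  products of minors of \( A \).
\end{prop}
\begin{proof}
  The polynomial is
  \[
    f=\det A\,(\mu_{-1}\mu_1-\mu_0^2)
    =a_{01}a_{10}a_{22}-a_{01}a_{12}a_{20}-a_{02}a_{10}a_{21}+a_{02}a_{11}a_{20}.
  \]
  Such a combination would involve a product in which \( a_{01}a_{10}a_{22} \) has a
  positive coefficient. The only such products are \( a_{01}a_{10}a_{22} \),
  \( a_{01}(a_{10}a_{22}-a_{12}a_{20}) \), and
  \( a_{10}(a_{01}a_{22}-a_{02}a_{21}) \). Let \( B \) be the matrix with
  \( B_{2,0}=0 \) and all other entries \( 1 \). All minors of \( B \) are
  nonnegative, and \( f(B)=f(B^T)=0 \). But the first two products equal \( 1 \) at
  \( B \), and the third equals \( 1 \) at \( B^T \), which is a contradiction.
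\end{proof}

\section{Negative moments using Hessenberg matrices}\label{sec:OP}

In this section we give an explicit formula for \( \Delta_{I,J}(A) \) when \( A \) is
a Hessenberg matrix, and deduce Theorem~\ref{thm:OP}.

Let \( A^* \) be the matrix with entries \( (-1)^{a+b}(A^{-1})_{a,b} \). Jacobi's
theorem on the minors of an inverse says that
\begin{equation}\label{eq:Jacobi}
  [A^*]_{S,T}=[A]_{T',S'}/\det A.
\end{equation}

Fix \( m\ge1 \) and let \( O=\{0,\dots,m-1\} \). For an \( m \)-element set
\( I\subset\ZZ \), put \( a_I=\det(x_c^{\,i})_{1\le c\le m,\ i\in I} \). The quotient
\( a_I/a_O \) is a Schur polynomial multiplied by \( (x_1\cdots x_m)^{\min I} \). By
the Littlewood--Richardson rule,
\begin{equation}\label{eq:LR}
  a_Ia_J=\sum_{N}c_{I,J}^N\,a_Oa_N,\qquad c_{I,J}^N\in\NN,
\end{equation}
where \( N \) ranges over \( m \)-element sets with \( \min N\ge\min I+\min J \). We
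write
\[
  N^+=\{n\in N:n\ge0\},\qquad N^-=\{-n:n\in N,\ n<0\}.
\]

\begin{thm}\label{thm:Hess}
  Let \( A \) be invertible, with \( A_{a,a+1}=1 \) and \( A_{a,b}=0 \) for
  \( b>a+1 \). If \( |I|=|J|=m\le k+1 \), then
  \begin{equation}\label{eq:Hess}
    \det\bigl(\mu_{i+j}(A)\bigr)_{i\in I,\,j\in J}
    =\sum_Nc_{I,J}^N\sum_{\substack{K\subseteq O\\|K|=|N^-|}}
    [Y(A^*)]_{K,N^-}\,[Y(A)]_{O\setminus K,N^+}.
  \end{equation}
  Consequently, every \( \Delta_{I,J}(A) \) is a sum of products of minors of
  \( A \).
\end{thm}
\begin{proof}
  Apply the linear map
  \( x_1^{n_1}\cdots x_m^{n_m}\mapsto\mu_{n_1}(A)\cdots\mu_{n_m}(A) \) to
  \eqref{eq:LR}. It sends \( a_Ia_J \) to \( m! \) times the left-hand side of
  \eqref{eq:Hess}. It therefore suffices to show that
  \( \det(\mu_{i+n}(A))_{i\in O,\,n\in N} \) equals the inner sum.

  For \( i\in O \), row \( 0 \) of \( A^i \) has the entry \( 1 \) in position \( i \)
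  and zeros after it. Since \( \mu_{i+n}(A)=\sum_c(A^i)_{0,c}(A^n)_{c,0} \),
  unitriangular row operations give
  \[
    \det\bigl(\mu_{i+n}(A)\bigr)_{i\in O,\,n\in N}
    =\det\bigl((A^n)_{c,0}\bigr)_{c\in O,\,n\in N}.
  \]
  Let \( p=|N^-| \), and take the Laplace expansion along the first \( p \) columns.
  The row set \( K \) carries the sign \( (-1)^{\sum_{c\in K}c-\binom p2} \). Since
  \( (A^{-n})_{c,0}=(-1)^c\,Y(A^*)_{c,n} \), the minor on the rows \( K \) and the
  first \( p \) columns equals
  \[
    (-1)^{\sum_{c\in K}c+\binom p2}\,[Y(A^*)]_{K,N^-},
  \]
  where \( \binom p2 \) accounts for reversing the columns. The two signs cancel,
  which proves \eqref{eq:Hess}.

  Every element of \( N^- \) is at most the number \( d \) in \eqref{eq:Delta}. The
  last statement now follows from Lemma~\ref{lem:Y} and \eqref{eq:Jacobi} if
  \( m\le k+1 \). If \( m>k+1 \), the minor vanishes, because the Hankel matrix has
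  rank at most \( k+1 \).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:OP}]
  Theorem~\ref{thm:Hess} applies to \( A^{\le k}(\vb,\vla) \). It is well known that
  a nonzero minor of a tridiagonal matrix is a product of off-diagonal entries and
  contiguous principal minors. In our case these are \( 1 \), the
  \( \lambda_i \), and the \( D_{r,s} \).
\end{proof}

For example, if \( k\ge2 \), the smallest mixed minor is
\( D_{0,k}\,(\mu_{-1}\mu_1-\mu_0^2)=\lambda_1D_{2,k} \).

\section{Applications to bounded lattice paths}\label{sec:paths}

In this section we apply our theorems to several kinds of bounded paths.

Let \( a,b,k \) be positive integers and \( c=a+b \). Consider paths with steps
\( (1,a) \) and \( (1,-b) \) whose heights lie in \( \{0,\dots,ck-1\} \). An up step
starting at height \( h \) has weight \( u_h \), and a down step starting at height
\( h \) has weight \( \lambda_h \). Let \( f_n \) be the total weight of such paths
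from \( (0,0) \) to \( (cn,0) \). These are the \emph{bounded rational Dyck paths}.

\begin{cor}\label{cor:rational}
  The sequence \( (f_n)_{n\ge0} \) extends to all \( n\in\ZZ \) by its linear
  recurrence, and every minor of \( (f_{i+j})_{i,j\in\ZZ} \) is a Laurent polynomial
  in the weights with nonnegative integer coefficients.
\end{cor}
\begin{proof}
  At a given time the possible heights are \( r+cj \) for \( 0\le j<k \), where
  \( r\in\{0,\dots,c-1\} \) is determined by the time. If \( r<b \), an up step
  preserves \( j \) and a down step decreases it by one. If \( r\ge b \), a down step
  preserves \( j \) and an up step increases it by one. Each step is thus given by a
  \( k\times k \) bidiagonal matrix whose determinant is a monomial. The product
  \( A \) of the first \( c \) such matrices is the transfer matrix of a network,
  \( \det A \) is a monomial, and \( f_n=\mu_n(A) \). Now apply
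  Theorem~\ref{thm:network}.
\end{proof}

Taking \( a=b=1 \) and \( u_h=1 \) gives Corollary~\ref{cor:intro}(1). In this case
Theorem~\ref{thm:Hess} applies as well, and it shows how the two sides of the
Cigler--Krattenthaler reciprocity fit together. For \( \vla=\vo \), the entry
\( Y(A)_{j,n} \) counts bounded paths of length \( 2n \) from height \( 2j \) to
height \( 0 \). For \( n\ge1 \), inverting the two bidiagonal factors shows that
\( Y(A^*)_{j,n} \) counts the alternating sequences
\[
  j\le a_1\ge a_2\le\dots\le a_{2n-1},\qquad a_i\in\{0,\dots,k-1\}.
\]
So each term of \eqref{eq:Hess} is a determinant of alternating sequences times a
determinant of paths, with complementary sets of starting heights. When
\( a,b\ge2 \), the matrix \( A \) is in general not Hessenberg, and
Theorem~\ref{thm:Hess} is not available.

\medskip

For Dyck paths with the even height bound \( 2k \), the matrix
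\( A^{\le 2k}(\vz,\vla) \) is singular, and negative moments are not defined in
\cite{JKKSS}. Only the term with \( n=0 \) is responsible for this.

\begin{cor}\label{cor:even}
  For \( k\ge1 \), the sequence \( g_n=\mu_{2n+2}^{\le 2k}(\vz,\vla) \),
  \( n\ge0 \), extends to all \( n\in\ZZ \) by its linear recurrence. With \( d \) as
  in \eqref{eq:Delta}, we have
  \[
    \Biggl(\sum_{j=0}^k\prod_{i=1}^{j}\lambda_{2i-1}\prod_{i=j+1}^k\lambda_{2i}\Biggr)^{d}
    \det(g_{i+j})_{i\in I,\,j\in J}\in\NN[\lambda_1,\dots,\lambda_{2k}].
  \]
\end{cor}
\begin{proof}
  Let \( A \) be the transfer matrix of the network of two-step paths between the
  heights \( 1,3,\dots,2k-1 \). Removing the first and last steps of a Dyck path
  gives \( g_n=\lambda_1\mu_n(A) \). In a family using all \( k \) starting heights,
  the lowest \( j \) paths begin with a down step and the others begin with an up
  step, for some \( j \). By Lemma~\ref{lem:LGV}, \( \det A \) is the sum in
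  parentheses. The result follows from Theorem~\ref{thm:network}.
\end{proof}

Theorem~\ref{thm:general} also yields forms of positivity that are not visible
from edge weights. Let \( e_n \) be the elementary symmetric functions, and fix
\( p\ge1 \). Let \( F_n \) be the total weight of the \( n \)-step paths from height
\( 0 \) to height \( 0 \) with heights in \( \{0,\dots,k\} \), where a step
\( (1,s) \) has weight \( e_{p+s} \).

\begin{cor}\label{cor:Schur}
  The sequence \( (F_n)_{n\ge0} \) extends to all \( n\in\ZZ \) by its linear
  recurrence. With \( d \) as in \eqref{eq:Delta},
  \[
    \bigl(s_{((k+1)^p)}\bigr)^d\det(F_{i+j})_{i\in I,\,j\in J}
  \]
  is a Schur positive symmetric function.
\end{cor}
\begin{proof}
  We have \( F_n=\mu_n(A) \) for \( A=(e_{p+b-a})_{a,b=0}^k \), and
  \( \det A=s_{((k+1)^p)} \) by the dual Jacobi--Trudi identity. Rhoades and Skandera
  \cite{RS2}, using a theorem of Haiman \cite{Haiman}, proved that
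  \( \Imm_\tau\bigl((h_{\alpha_i-\beta_j})_{i,j}\bigr) \) is Schur positive for all
  weakly decreasing sequences \( \alpha \) and \( \beta \). Applying the involution
  \( h_n\mapsto e_n \), we see that every Temperley--Lieb immanant of \( A \) is Schur
  positive. Sums and products of Schur positive functions are Schur positive, so
  Theorem~\ref{thm:general} completes the proof.
\end{proof}

\section{Laurent biorthogonal polynomials}\label{sec:LBP}

In this section we prove Corollary~\ref{cor:intro}(2), in which there is no height
bound.

Laurent biorthogonal polynomials are given by the recurrence
\[
  L_{n+1}(x)=(x-b_n)L_n(x)-a_nxL_{n-1}(x).
\]
Their moment functional \( \LL \), normalized by \( \LL(1)=1 \), is defined on all
Laurent polynomials. Let \( \sigma_n^{\le k}(\vb,\va) \) be the total weight of the
Schr\"oder paths from \( (0,0) \) to \( (2n,0) \) of height at most \( k \). Here a
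step \( (2,0) \) at height \( i \) has weight \( b_i \), a down step from height
\( i \) has weight \( a_i \), and an up step has weight \( 1 \). Put
\( b_i'=1/b_i \) and \( a_i'=a_i/(b_{i-1}b_i) \). By the results of Kamioka
\cite{Kamioka1,Kamioka2}, for \( k\ge n\ge0 \),
\[
  \LL(x^n)=\sigma_n^{\le k}(\vb,\va),\qquad
  \LL(x^{-n-1})=b_0^{-1}\sigma_n^{\le k}(\vb',\va').
\]
It is shown in \cite[Section~9]{JKKSS} that the negative version of the bounded
sequence satisfies
\( \sigma_{-n-1}^{\le k}(\vb,\va)=b_0^{-1}\sigma_n^{\le k}(\vb',\va') \) for
\( k\ge1 \). Hence
\begin{equation}\label{eq:stable}
  \LL(x^n)=\sigma_n^{\le k}(\vb,\va)\qquad\text{for all \( n\in\ZZ \) and \( k>|n| \).}
\end{equation}

\begin{thm}\label{thm:LBP}
  Every minor of \( (\sigma_{i+j}^{\le k}(\vb,\va))_{i,j\in\ZZ} \), and every minor of
  \( (\LL(x^{i+j}))_{i,j\in\ZZ} \), belongs to
  \( \NN[a_1,a_2,\dots,b_0^{\pm1},b_1^{\pm1},\dots] \).
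\end{thm}
\begin{proof}
  A Schr\"oder path of length \( 2n \) splits uniquely into \( n \) blocks, each of
  which is an up step or a horizontal step followed by any number of down steps.
  Let \( B \) be the upper bidiagonal matrix with diagonal \( b_0,\dots,b_k \) and
  superdiagonal \( 1,\dots,1 \). Let \( C_i \) be the identity matrix with the
  additional entry \( a_i \) in position \( (i,i-1) \). Then
  \( \sigma_n^{\le k}(\vb,\va)=\mu_n(A) \) for \( A=BC_kC_{k-1}\cdots C_1 \). This is
  the transfer matrix of a network, and \( \det A=b_0\cdots b_k \). The first claim
  follows from Theorem~\ref{thm:network}. The second follows from
  \eqref{eq:stable}, by taking \( k \) large enough for the given minor.
\end{proof}

\begin{remark}
  Our theorems give positive coefficients only when the relevant minors or
  immanants of \( A \) have positive coefficients. This fails for the Askey--Wilson
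  recurrence written in the parameters of the exclusion process. Our results
  therefore do not settle Rains' positivity conjecture on the corresponding Hankel
  minors \cite[Conjecture~4.4]{CW}; see \cite{CKK} for its known cases.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CSB}
S.~Chepuri and M.~Sherman-Bennett, \emph{1324- and 2143-avoiding Kazhdan--Lusztig
immanants and \( k \)-positivity}, Canad. J. Math., published online 2021.

\bibitem{CKK}
Y.~Cho, D.~Kim, and J.~S. Kim, \emph{Askey--Wilson polynomials with ASEP
parameters}, arXiv:2609.24091.

\bibitem{CK}
J.~Cigler and C.~Krattenthaler, \emph{Bounded Dyck paths, bounded alternating
sequences, orthogonal polynomials, and reciprocity}, European J. Combin.
\textbf{121} (2024); arXiv:2012.03878.

\bibitem{CW}
S.~Corteel and L.~K. Williams, \emph{Macdonald--Koornwinder moments and the
two-species exclusion process}, Selecta Math. \textbf{24} (2018); corrected
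version, arXiv:1505.00843.

\bibitem{DFK}
P.~Di Francesco and R.~Kedem, \emph{\( Q \)-systems, heaps, paths and cluster
positivity}, Comm. Math. Phys. \textbf{293} (2010), 727--802.

\bibitem{FK}
M.~Fulmek and M.~Kleber, \emph{Bijective proofs for Schur function identities which
imply Dodgson's condensation formula and Pl\"ucker relations}, Electron. J.
Combin. \textbf{8} (2001), R16.

\bibitem{GV}
I.~Gessel and G.~Viennot, \emph{Binomial determinants, paths, and hook length
formulae}, Adv. Math. \textbf{58} (1985), 300--321.

\bibitem{Goulden}
I.~P. Goulden, \emph{Quadratic forms of skew Schur functions}, European J. Combin.
\textbf{9} (1988), 161--168.

\bibitem{Haiman}
M.~Haiman, \emph{Hecke algebra characters and immanant conjectures}, J. Amer. Math.
Soc. \textbf{6} (1993), 569--595.

\bibitem{HZ}
S.~Hopkins and G.~Zaimi, \emph{Combinatorial reciprocity for non-intersecting
paths}, Enumer. Comb. Appl. \textbf{3} (2023), S2R13.

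\bibitem{JKKSS}
J.~Jang, D.~Kim, J.~S. Kim, M.~Song, and U-K.~Song, \emph{Negative moments of
orthogonal polynomials}, Forum Math. Sigma \textbf{11} (2023).

\bibitem{JTW}
W.~B. Jones, W.~J. Thron, and H.~Waadeland, \emph{A strong Stieltjes moment
problem}, Trans. Amer. Math. Soc. \textbf{261} (1980), 503--528.

\bibitem{Kamioka1}
S.~Kamioka, \emph{A combinatorial representation with Schr\"oder paths of
biorthogonality of Laurent biorthogonal polynomials}, Electron. J. Combin.
\textbf{14} (2007), R37.

\bibitem{Kamioka2}
S.~Kamioka, \emph{Laurent biorthogonal polynomials, \( q \)-Narayana polynomials and
domino tilings of the Aztec diamonds}, J. Combin. Theory Ser. A \textbf{123}
(2014), 14--29.

\bibitem{Lindstrom}
B.~Lindstr\"om, \emph{On the vector representations of induced matroids}, Bull.
London Math. Soc. \textbf{5} (1973), 85--90.

\bibitem{PSZ}
M.~P\'etr\'eolle, A.~D. Sokal, and B.-X. Zhu, \emph{Lattice paths and branched
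continued fractions}, Mem. Amer. Math. Soc. \textbf{291} (2023), no.~1450.

\bibitem{RS1}
B.~Rhoades and M.~Skandera, \emph{Temperley--Lieb immanants}, Ann. Comb.
\textbf{9} (2005), 451--494.

\bibitem{RS2}
B.~Rhoades and M.~Skandera, \emph{Kazhdan--Lusztig immanants and products of matrix
minors}, J. Algebra \textbf{304} (2006), 793--811.

\bibitem{Stanley}
R.~P. Stanley, \emph{Combinatorial reciprocity theorems}, Adv. Math. \textbf{14}
(1974), 194--253.

\bibitem{Viennot}
G.~Viennot, \emph{Une th\'eorie combinatoire des polyn\^omes orthogonaux
g\'en\'eraux}, Lecture notes, UQAM, 1983.

\end{thebibliography}

\end{document}
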